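\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Prescribed distortion in intermediate growth]{Groups of intermediate growth whose imbeddings have prescribed distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every unbounded concave increasing function $\rho$, we construct a group of intermediate growth whose imbeddings in B-convex Banach spaces all have distortion worse than $\rho$, and which imbeds in every $\ell^p$, $p\ge2$, with distortion $\min\{\rho(t),t^{p/(p+1)}\}$ up to a logarithm of that function.

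Among groups of intermediate growth, the uniformly convex compression exponent therefore takes every value in $[0,1]$, and the Hilbert compression exponent every value in $[0,2/3]$. We also locate the growth at which compression exponent $0$ becomes possible.
\end{abstract}
\maketitle

\section{Introduction}
Bartholdi and Erschler proved in~\cite{BE} that a group of subexponential growth may have arbitrarily bad distortion. If some sequence of $d$-generated finite groups does not imbed coarsely in a metric space $\mathcal X$, and $\rho$ is unbounded and increasing, they find a group of subexponential growth with distortion worse than $\rho$ in $\mathcal X$. Their theorem does not say how much worse than $\rho$ the distortion is, nor how fast the group grows. We address both questions.

\begin{definition}
The \emph{distortion} of a Lipschitz map $\Phi$ from a finitely generated group $G$ to a metric space is
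\[\rho_\Phi(t)=\inf\{d(\Phi(g),\Phi(h)):d(g,h)\ge t\}.\]
It is \emph{better}, respectively \emph{worse}, than $\rho$ if it is eventually larger, respectively smaller, than $\rho$. The best distortion in $\ell^p$ at scale $t$ is
\[\sigma_{G,p}(t)=\sup\{\rho_\Phi(t):\Phi\colon G\to\ell^p\text{ is $1$-Lipschitz}\}.\]
The \emph{compression exponent} $\alpha_{\mathcal X}(G)\in[0,1]$ is the supremum of those $\alpha$ for which some Lipschitz map $G\to\mathcal X$ has distortion better than $t^\alpha$.
\end{definition}

We call $\rho\colon\R_+\to\R_+$ \emph{regular} if it is increasing and unbounded and $\rho(t)/t$ is non-increasing. We use a quantitative form of the hypothesis of~\cite{BE}.

\begin{definition}\label{def:test}
A \emph{test sequence} is a sequence $(G_i)$ of finite quotients of a finitely generated perfect group, whose diameters $\delta_i$ tend to infinity with $\delta_{i+1}/\delta_i$ bounded. It \emph{obstructs} a metric space $\mathcal X$ if there is $C_{\mathcal X}\ge1$ such that $\rho_\Phi(\delta_i/C_{\mathcal X})\le C_{\mathcal X}\lambda$ for all $i$, all $\lambda\ge1$ and all $\lambda$-Lipschitz maps $\Phi\colon G_i\to\mathcal X$.
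\end{definition}

Lafforgue's expanders form a test sequence that obstructs all B-convex Banach spaces, hence all uniformly convex ones; see~\S\ref{ss:super}. Our main theorem bounds the distortion from both sides.

\begin{maintheorem}[see \S\ref{ss:metric}]\label{thm:A}
Let $(G_i)$ be a test sequence, let $\rho$ be regular, and let $\psi$ be any unbounded increasing function. Write $\rho_p(t)=\min\{\rho(t),t^{p/(p+1)}\}$. There is a finitely generated group $W$ of intermediate growth such that:
\begin{enumerate}
\item every Lipschitz map $\Phi$ from $W$ to a space obstructed by $(G_i)$ satisfies $\rho_\Phi(t)=o(\rho(t))$;
\item for every $p\in[2,\infty)$ one has $\sigma_{W,p}(t)\ge\rho_p(t)/\psi(t)$ for large $t$, and for every $\epsilon>0$ some $1$-Lipschitz imbedding of $W$ in $\ell^p$ has distortion better than $\rho_p/(\log\rho_p)^{1/p+\epsilon}$;
\item $\alpha_{\ell^p}(W)\le p/(p+1)$ for every $p\in[2,\infty)$.
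\end{enumerate}
\end{maintheorem}

Thus if $\rho(t)\le t^{2/3}$, however slowly $\rho$ grows, the optimal distortion of $W$ in Hilbert space lies between $\rho/(\log\rho)^{1/2+\epsilon}$ and $\rho$. Some quantitative hypothesis is needed: under that of~\cite{BE} alone, (1) and (2) may be incompatible (Remark~\ref{rem:hyp}).

\begin{maincorollary}[see \S\ref{ss:super}]\label{cor:B}
For every $\beta\in[0,1]$ there is a group $W$ of intermediate growth with $\alpha_{\mathcal X}(W)\le\beta$ for all B-convex $\mathcal X$, and
\[\alpha_{\ell^p}(W)=\min\Big\{\beta,\frac p{p+1}\Big\}\quad\text{for all }p\in[2,\infty).\]
In particular, the supremum of $\alpha_{\mathcal X}(W)$ over uniformly convex $\mathcal X$ is $\beta$. If $\beta\le2/3$, then the Hilbert compression exponent of $W$ is $\beta$.
\end{maincorollary}

A second, simpler construction controls the growth function $v_W$. Let $\eta\approx0.8105$ be the real root of $\eta^3+\eta^2+\eta=2$, and put $\kappa=-\log_2\eta\approx0.303$.

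\begin{maintheorem}[see \S\ref{ss:growth}]\label{thm:C}
Let $\mathcal X$ be obstructed by a test sequence, and let $\rho$ be regular. There is a group $W$ of intermediate growth such that all $1$-Lipschitz maps $W\to\mathcal X$ have distortion worse than $\rho$, and
\[\log v_W\big(t\rho(t)^\kappa\big)=O(t).\]
\end{maintheorem}

This should be compared with a theorem of Tessera~\cite[\S1.3]{T}:
\begin{equation}\label{eq:tessera}
\log v_G(t)=O(t^\alpha)\quad\Longrightarrow\quad\alpha_{\ell^2}(G)\ge1-\alpha .
\end{equation}
It follows that~\eqref{eq:tessera} has the right order of magnitude as $\alpha\to1$, and that no growth bound of the form $\exp(t^{1-o(1)})$ forces positive compression.

\begin{maincorollary}[see \S\ref{ss:super}]\label{cor:D}
Let $\mathcal X$ be a B-convex Banach space.
\begin{enumerate}
\item If $1/(1+\kappa)\le\alpha<1$, some group $W$ of intermediate growth has $\log v_W(t)=O(t^\alpha)$ and $\alpha_{\mathcal X}(W)\le(1-\alpha)/(\kappa\alpha)<5(1-\alpha)$.
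\item If $\Omega$ is positive and increasing and $\log\Omega(t)/\log t\to1$, some group $W$ of intermediate growth has $\log v_W(t)\le\Omega(t)$ for large $t$ and $\alpha_{\mathcal X}(W)=0$.
\end{enumerate}
\end{maincorollary}

Arzhantseva, Dru\c tu and Sapir~\cite{ADS} were the first to prescribe the distortion of a group up to a logarithmic factor, using non-amenable groups. Brieussel and Zheng~\cite[Theorem~1.1]{BZ} did so with elementary amenable groups, up to a factor $(\log\rho)^{1+\epsilon}$. The groups in both papers grow exponentially, and Theorem~\ref{thm:A} is the counterpart of their results in intermediate growth.

For groups of intermediate growth, lower bounds on distortion were available from~\eqref{eq:tessera} and from return probabilities~\cite{Go}. As far as we know, no such group had been shown to have Hilbert compression exponent above $1/2$. The groups in Theorem~\ref{thm:C} are essentially those with which Zheng~\cite[\S\S8--10]{Z} prescribes growth functions, and the growth estimate is in substance hers; we add the estimate on distortion.

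Two questions are left open. We do not know the best value of $\kappa$ in Theorem~\ref{thm:C}. Nor do we know whether a group of intermediate growth can have Hilbert compression exponent in $(2/3,1]$. By~\eqref{eq:tessera}, a negative answer would exclude intermediate growth below $\exp(t^\alpha)$ for all $\alpha<1/3$, which is a form of Grigorchuk's gap conjecture.

\section{Sketch of the proof}
As in~\cite{ADS}, the upper bound on distortion comes from copies of the $G_i$, rescaled by factors $2^n$. The difficulty is to place them in a group of subexponential growth without introducing any other serious obstruction to imbeddings. We alternate two operations.

The first one (\S\S\ref{ss:wreath}--\ref{ss:lamp}) uses a fixed number of levels of the Grigorchuk recursion. It replaces a group by a group quasi-isometric to a fixed power of it, and at least halves the exponential growth rate.

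The second one (\S\ref{ss:delta}) is a version, over cycles, of the diagonal products of Brieussel and Zheng~\cite{BZ}. It combines an infinite group, rescaled by a large factor $L$, with finitely many rescaled finite groups, and it does not increase the growth rate. The resulting group contains $2L$ copies of the infinite group with the maximum metric, which is the source of the exponent $p/(p+1)$.

In~\S\ref{ss:W} we nest these operations infinitely often, so that the growth rate vanishes. The factors $L$ increase so fast that all constants from earlier stages are negligible. They play the role of the long constant runs in the sequences $\omega$ defining Grigorchuk's groups $G_\omega$~\cite{Gr}. We fit the finite groups to $\rho$ in~\S\ref{ss:metric}, prove Theorem~\ref{thm:C} in~\S\ref{ss:growth}, and deduce the corollaries in~\S\ref{ss:super}.

\section{Permutational wreath products}\label{ss:wreath}
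Every group comes with a finite symmetric generating set, inherited by its quotients, and with the metric $d(g,h)=|g^{-1}h|$. We write $[g,h]=ghg^{-1}h^{-1}$ and $g^h=h^{-1}gh$. For a finite set $X$, an element $g\in E\wr\Sym(X)$ consists of \emph{coordinates} $g_x\in E$ and a permutation $x\mapsto xg$, with $(gh)_x=g_xh_{xg}$.

Fix an integer $\nu\ge5$ and put $q=2^{\nu+1}$. Let $U,V$ be cyclic groups of order $q$, and let $F=U*V$, generated by $U\cup V$. The letters $C,c$ denote positive constants that may change from line to line; in \S\ref{ss:delta} and \S\ref{ss:W} they depend on $\nu$ only.

\begin{definition}
A \emph{recursion} from $E'$ to $E$ is a homomorphism $\varphi\colon E'\to E\wr\Sym(X)$ with $X$ finite. It is \emph{full} if $\varphi([E',E'])$ contains $[E,E]^X$. It has \emph{ratio} $\lambda$ if $\sum_x|\varphi(w)_x|\le\lambda|w|+O(1)$ for $w\in E'$.
\end{definition}

Every recursion has some finite ratio. Two recursions are composed by applying the second to each coordinate of the first. Ratios then multiply, and a composition of full recursions is full.

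Let $B=\{1,b_0,b_1,b_2\}$ be the Klein group, and let $M=\langle a\mid a^2\rangle*(B\times U\times V)$, generated by its two free factors. We define a recursion $\tau$ from $M$ to $M$ and a recursion $\varphi_1$ from $M$ to $F$, both over $\{0,1\}$. Each sends $a$ to the transposition with trivial coordinates. The other generators have trivial permutation, and for $u\in U$, $v\in V$ their coordinates are
\begin{gather*}
\tau(b_0)=(a,b_1),\quad\tau(b_1)=(a,b_2),\quad\tau(b_2)=(1,b_0),\quad\tau(uv)=(1,uv),\\
\varphi_1(b_i)=(1,1),\quad\varphi_1(uv)=(v,u).
\end{gather*}
Let $\varphi_n$ be $\tau^{n-1}$ followed by $\varphi_1$, a recursion over $X_n=\{0,1\}^n$. Then $\varphi_n(u)$ is $u$ placed at $x_n=1^n$, and $\varphi_n(v)$ is $v$ placed at $y_n=1^{n-1}0$.

The subgroup $\langle a,B\rangle$ has trivial coordinates under $\varphi_n$, and it acts on the levels $X_n$ of the binary tree as the first Grigorchuk group. An edge of its Schreier graph changes either the first letter or the letter following the first $0$. Apart from loops and multiple edges, this graph is the Gray code path, of length $2^n-1$, from $x_n$ to $y_n$. Fix $g_n\in\langle a,B\rangle$ with $y_ng_n=x_n$ and $|g_n|<2^n$.

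\begin{lemma}\label{lem:contract}
The recursions $\varphi_n$ are full, and for all $n$ and all $w\in M$
\[\sum_{x\in X_n}|\tau^n(w)_x|\le C(\eta^n|w|+2^n).\]
In particular, $\varphi_n$ has ratio $C\eta^n$.
\end{lemma}
\begin{proof}
The element $\varphi_n([u,v^{g_n}])$ is $[u,v]$ placed at $x_n$. The $[u,v]$ generate $[F,F]$ (see Lemma~\ref{lem:comm}) and $\langle a,B\rangle$ is transitive on $X_n$, so $\varphi_n$ is full.

For the inequality we use Bartholdi's weights~\cite{B}:
\[\|a\|=1-\eta^3,\quad\|b_0\|=\eta^3,\quad\|b_1\|=1-\eta^2,\quad\|b_2\|=1-\eta,\quad\|1\|=0,\]
with $\|buv\|=\|b\|$ for $b\in B$. They satisfy the triangle inequality on $B\times U\times V$. Hence the total weight $\|w\|$ of the reduced word for $w$ is subadditive on $M$, and $\|w\|\le|w|\le2\|w\|/\|a\|+1$.

The equation defining $\eta$ gives $\|\tau(s)_0\|+\|\tau(s)_1\|\le\eta(\|s\|+\|a\|)$ for all $s\in B\times U\times V$. These letters alternate with $a$ in a reduced word, so $\|\tau(w)_0\|+\|\tau(w)_1\|\le\eta\|w\|+1$. By induction, $\sum_x\|\tau^n(w)_x\|\le\eta^n\|w\|+2^n$.
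\end{proof}

\section{Imbedding a group in a lamp group}\label{ss:lamp}
\begin{definition}
A quotient $E/N$ of $E$ is \emph{admissible} if $N\le[E,E]$. A \emph{lamp group} is an admissible quotient of $F$.
\end{definition}

A lamp group $H$ has abelianisation $U\times V$. Each $h\in H$ is therefore uniquely of the form $\bar huv$ with $\bar h\in[H,H]$, and $d(h,\bar h)\le2$.

\begin{lemma}\label{lem:comm}
In a lamp group $H$, every $h\in[H,H]$ is a product of at most $2|h|$ elements $[u,v]^{\pm1}$ with $u\in U$, $v\in V$.
\end{lemma}
\begin{proof}
Read a shortest word for $h$, keeping each prefix in the form of a product of commutators followed by some $uv$. This is possible because $uv\cdot v'=u(vv')$ and $uv\cdot u'=[u,v][uu',v]^{-1}(uu')v$. At the end $uv=1$, by admissibility.
\end{proof}

\begin{proposition}\label{prop:full}
Let $E$ be generated by elements $s_1,\dots,s_\nu$ with $s_j^q=1$. Then there is a full recursion of ratio $1/2$ from $F$ to $E$, for any given word metric on $E$.
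\end{proposition}
\begin{proof}
We first find a full recursion of some ratio, by the classical device of~\cite{NN}. Take $X=\Z/q$. Send a generator of $V$ to the rotation $x\mapsto x+1$. Send a generator of $U$ to the element of $E^X$ with coordinate $s_j$ at $2^j$ for $1\le j\le\nu$, and trivial elsewhere. Let $w_j$ be the rotated copy of this element that has $s_j$ at $0$.

The differences $2^i-2^j$ with $i\ne j$ are pairwise distinct modulo $q$. So the supports of $w_i$ and $w_j$ meet at most in $0$, and $[w_i,w_j]$ is $[s_i,s_j]$ placed at $0$. Conjugating by the $w_j$ and multiplying, we get all of $[E,E]$ at $0$. Conjugating by rotations, we get $[E,E]^X$.

This applies also to $M$, which is generated by five elements of order dividing $q$. Compose a full recursion from $F$ to $M$, then $\varphi_n$, then a full recursion from $F$ to $E$. By Lemma~\ref{lem:contract}, the result is full and has ratio $1/2$ when $n$ is large.
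\end{proof}

Let $\varphi\colon F\to E\wr\Sym(X)$ be such a recursion. With an admissible quotient $G=E/N$ we associate the lamp group
\[G^\varphi=F/N^\varphi,\qquad N^\varphi=[F,F]\cap\varphi^{-1}(N^X).\]
It is the image of $F$ in $(G\wr\Sym(X))\times U\times V$.

\begin{lemma}\label{lem:qi}
The map $G^\varphi\to G^X$ that records the coordinates is a quasi-isometry, with constants independent of the admissible quotient $G$.
\end{lemma}
\begin{proof}
Let $Z$ be the image of $F$ in $\hat E=(E\wr\Sym(X))\times U\times V$. It contains $[E,E]^X$, which has finite index in $\hat E$. So the inclusion $Z\to\hat E$ is a quasi-isometry.

Now $N^X\le Z$, and the word metric of a quotient is the distance between cosets. Hence $G^\varphi=Z/N^X\to\hat E/N^X$ is a quasi-isometry with the same constants. Finally, generate $\hat E$ by $\Sym(X)\times U\times V$ and the generators of each copy of $E$. Then the coordinate map $\hat E/N^X\to G^X$ is onto and changes distances by at most $1$.
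\end{proof}

\section{Rescaling lamp groups}\label{ss:delta}
Let the infinite dihedral group $D_\infty=\langle z,f\rangle$ act on each cycle $Y_n=\Z/2^{n+1}$ by $xz=x+1$ and $xf=-x$. Put $\Lambda=D_\infty*U*V$, generated by $\{z^{\pm1},f\}\cup U\cup V$.

Let $I$ be a non-empty finite set of integers $\ge2$, and let $(H_n)_{n\in I}$ be lamp groups. We define $\Delta$ as the image of $\Lambda$ in
\[\Big(\prod_{n\in I}H_n^{Y_n}\Big)\rtimes D_\infty,\]
where $u\in U$ is placed at $0$ in every $Y_n$, and $v\in V$ is placed at $2^n$ in every $Y_n$. The coordinates of $g\in\Delta$ are written $g_{n,x}$. The group $\Delta$ is an admissible quotient of $\Lambda$: it maps onto $D_\infty$, and onto $U\times V$ by multiplying the abelianised coordinates of one factor.

Write $u(i)=u^{z^i}$ and $v(i)=v^{z^i}$. In $Y_n$ these elements sit at $i$ and at $i+2^n$ respectively. So the $u(i)$ commute among themselves, as do the $v(i)$, and
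\begin{equation}\label{eq:commute}
u(i)\text{ and }v(j)\text{ commute in the $n$th factor whenever }|i-j|<2^n.
\end{equation}

\begin{lemma}\label{lem:metric}
Let $n\in I$.
\begin{enumerate}
\item $|g|\ge2^n(|g_{n,x}|-1)$ for all $g\in\Delta$ and $x\in Y_n$.
\item $\Delta$ contains $[H_n,H_n]^{Y_n}$, and on this subgroup $|g|\le C2^n\max_x|g_{n,x}|$.
\item The map $H_n^{Y_n}\to\Delta$, $(h_x)\mapsto(\bar h_x)$, sends points at distance $d$ in the maximum metric to points at distance between $2^n(d-5)$ and $C2^nd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Follow the point $x$ along a word for $g$. The coordinate $g_{n,x}$ is the product of the letters of $U$ read while the point is at $0$ and the letters of $V$ read while it is at $2^n$. Each letter changes the distance from the point to $0$ by at most $1$, so each alternation between $U$ and $V$ takes at least $2^n$ letters.

(2) Let $J$ be one of the integer intervals $[0,2^n)$ and $[2^n,2^{n+1})$. Given $u_i\in U$ and $v_i\in V$ for $i\in J$, put
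\[A=\prod_{i\in J}u_i(i)\,u_i^{-1}(i+2^n),\qquad A'=\prod_{i\in J}v_i(i+2^n).\]
Ordering the terms by position shows that both have length at most $C2^n$. In the factors of index less than $n$, the element $A$ is trivial. In those of index greater than $n$, it commutes with $A'$ by~\eqref{eq:commute}. Hence $[A,A']$ has coordinate $[u_i,v_i]$ at each $i\in J\subset Y_n$, and is trivial everywhere else.

Every element of $H_n^{Y_n}$ whose coordinates have the form $[u,v]^{\pm1}$ is a product of four elements $[A,A']^{\pm1}$. Lemma~\ref{lem:comm} now gives (2).

(3) follows from (1), (2) and $d(h,\bar h)\le2$.
\end{proof}

We next imbed $\Delta$ in $\ell^p$. Fix $p\in[2,\infty)$ and abbreviate $\sigma_{G,p}$ to $\sigma_G$. The map $g\mapsto2^{-1/p}\mathbf 1_{\{g\}}$ shows that $\sigma_G(t)\ge1$ for all $t>0$. Given positive numbers $(D_n)_{n\ge1}$, define
\begin{equation}\label{eq:theta}
T(r)=r+\sum_{n\ge1,\;2^n\le2r}2^nD_n,\qquad\theta(t)=\max\{r\in\Z_{\ge0}:T(r)\le t\}.
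\end{equation}

\begin{proposition}\label{prop:lower}
Let $m=\min I$ and $L=2^m$. Assume that $H=H_m$ is infinite, and that every other $H_n$ has diameter at most $D_n$. Then for all $t>0$
\begin{align}
\sigma_\Delta(t)&\ge c\min\{t,L\},\label{eq:small}\\
\sigma_\Delta(t)&\ge c\min\Big\{\theta(ct),\;\max\big\{L,\,L^{1-1/p}\sigma_H(ct/L)\big\}\Big\}.\label{eq:large}
\end{align}
\end{proposition}
\begin{proof}
For an integer $r\ge1$, let $P$ be the subgroup of $\Delta$ generated by $f$ and all $u(i),v(i)$ with $|i|\le r$. The cosets $z^iP$ are distinct, as one sees in $D_\infty$. Consider
\[\xi=(2r)^{-1/p}\sum_{|i|<r}(r-|i|)\,\mathbf 1_{\{z^iP\}}\in\ell^p(\Delta/P).\]
This vector is fixed by $f$, $U$ and $V$. Moreover $\|z\xi-\xi\|=1$, and $\|\xi\|\ge r/2$ by the power mean inequality. So $\Phi_r(g)=g\xi$ is $1$-Lipschitz, and
\[\|\Phi_r(g)-\Phi_r(g')\|\ge r/2\quad\text{unless}\quad g^{-1}g'\in Q_r:=\bigcup_{|i|,|j|<r}z^jPz^{-i}.\]

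We bound the length of $\gamma\in Q_r$. Let $K$ be the product of the $[H_n,H_n]^{Y_n}$ with $n\in I$ and $2^n\le2r$, a normal subgroup of $\Delta$. By~\eqref{eq:commute}, the $u(i),v(j)$ with $|i|,|j|\le r$ commute modulo $K$. Also $u(i)^f=u(-i)$ and $v(i)^f=v(-i)$. Collecting terms, we write $\gamma=h\gamma'$ with $h\in K$, where $|\gamma'|\le Cr$ and all coordinates of $\gamma'$ lie in $UV$.

Put $\mu(\gamma)=\max_x|\gamma_{m,x}|$, so that $|h_{m,x}|\le\mu(\gamma)+2$. By Lemma~\ref{lem:metric}(2) there is a constant $C_1$ such that, for $\gamma\in Q_r$,
\begin{equation}\label{eq:Q}
|\gamma|\le C_1\big(T(r)+L\mu(\gamma)\big),\qquad\text{and }|\gamma|\le C_1r\text{ if }2r<L.
\end{equation}
If $t\ge2C_1$, the map $\Phi_r$ with $r=\min\{\lfloor t/(2C_1)\rfloor,L/4\}$ proves~\eqref{eq:small}. For smaller $t$, use $\sigma_\Delta\ge1$.

We turn to~\eqref{eq:large}. Put $r=\theta(t/(2C_1))$, $t'=t/(2C_1L)$ and $s=\sigma_H(t')$. We may assume $r\ge1$. We may also assume $s\ge8$, since otherwise~\eqref{eq:large} follows from~\eqref{eq:small} and $\theta(t)\le t$. Choose a $1$-Lipschitz map $\Theta\colon H\to\ell^p$ with $\rho_\Theta(t')\ge s/2$.

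For $g\in\Delta$ and $x\in Y_m$, let $\pi_x(g)\in[0,1]$ be the distance from $xg$ to $0$ in the cycle $Y_m$, divided by $L$. Define
\[\Psi_x(g)=\frac{1-\pi_x(g)}q\sum_{u\in U}\Theta(g_{m,x}u)+\frac{\pi_x(g)}q\sum_{v\in V}\Theta(g_{m,x}v),\]
and let $\Psi=\bigoplus_{x\in Y_m}\Psi_x$ be the $\ell^p$-sum of these maps. Both averages are within distance $1$ of $\Theta(g_{m,x})$, and hence so is $\Psi_x(g)$.

Multiplying $g$ on the right by $u\in U$ changes $g_{m,x}$ only if $\pi_x(g)=0$, and then it preserves the first average. So it does not change $\Psi(g)$. Likewise $V$ does not change $\Psi(g)$, and neither does $f$. Multiplying by $z$ keeps the coordinates and changes each $\pi_x$ by $1/L$, so it moves each $\Psi_x$ by at most $2/L$. The Lipschitz constant of $\Psi$ is thus at most $2(2L)^{1/p}/L\le4L^{1/p-1}$, and the map
\[\Phi=\tfrac12\Phi_r\oplus\tfrac18L^{1-1/p}\Psi\]
is $1$-Lipschitz.

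Let $d(g,g')\ge t$. If $g^{-1}g'\notin Q_r$, then $\|\Phi(g)-\Phi(g')\|\ge r/4$. Otherwise $\mu(g^{-1}g')\ge t'$ by~\eqref{eq:Q}, which means that $d(g_{m,x},g'_{m,x})\ge t'$ for some $x$. Then $\|\Psi_x(g)-\Psi_x(g')\|\ge s/2-2\ge s/4$. Hence $\sigma_\Delta(t)\ge\min\{r/4,L^{1-1/p}s/32\}$. Together with~\eqref{eq:small}, this gives~\eqref{eq:large}.
\end{proof}

\section{Imbedding a sequence of rescaled groups in $W$}\label{ss:W}
The following proposition contains the main construction.

\begin{proposition}\label{prop:W}
Let $(H_n)_{n\ge1}$ be finite lamp groups of diameters at most $D_n$, let $\theta$ be given by~\eqref{eq:theta}, and let $\chi$ be unbounded and increasing. There is a quotient $W$ of $\Lambda$, of intermediate growth, such that:
\begin{enumerate}
\item for all large $n$, some map $H_n\to W$ sends points at distance $d$ to points at distance between $2^n\big(d/\chi(2^n)-\chi(2^n)\big)$ and $2^n\chi(2^n)d$;
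\item for all large $t$ and all $p\in[2,\infty)$,
\[\sigma_{W,p}(t)\ge\min\big\{\theta(t/\chi(t)),\,t^{p/(p+1)}\big\}\big/\chi(t);\]
\item $\alpha_{\ell^p}(W)\le p/(p+1)$ for all $p\in[2,\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $\Lambda$ is generated by the involutions $f$ and $fz$ and two elements of order $q$. By Proposition~\ref{prop:full}, we may fix a full recursion $\varphi\colon F\to\Lambda\wr\Sym(X)$ of ratio $1/2$. Let $2\le n_1<n_2<\cdots$ be integers, to be chosen below, and put $L_k=2^{n_k}$.

\smallskip\noindent\emph{Construction.}
We want admissible quotients $W_1,W_2,\dots$ of $\Lambda$ such that $W_k$ is the group $\Delta$ of~\S\ref{ss:delta} for $I=\{n_k,\dots,n_{k+1}\}$, with lamp group $W_{k+1}^\varphi$ at the index $n_k$ and $H_n$ at the other indices $n$.

For a normal subgroup $N\le[\Lambda,\Lambda]$ of $\Lambda$, form this group $\Delta$ with $\Lambda/N$ in place of $W_{k+1}$, and let $R_k(N)\le[\Lambda,\Lambda]$ be the kernel of $\Lambda\to\Delta$. Membership in $R_k(N)$ depends on $N$ only through the condition that certain coordinates lie in $N^\varphi$. So $R_k$ commutes with intersections, and in particular it preserves inclusions. The decreasing intersections
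\[N_k=\bigcap_{j\ge k}R_kR_{k+1}\cdots R_j([\Lambda,\Lambda])\]
therefore satisfy $N_k=R_k(N_{k+1})$. We put $W_k=\Lambda/N_k$ and $W=W_1$. Each $W_k$ maps onto $D_\infty$, so $W_k$ and $W_k^\varphi$ are infinite.

\smallskip\noindent\emph{Growth.}
Write $\omega(G)=\lim_r\frac1r\log v_G(r)$. An element of length at most $r$ in $W_k$ is determined by its image in $D_\infty$, its coordinates in finitely many finite groups, and $2L_k$ elements of $W_{k+1}^\varphi$ of total length at most $r$. Hence $\omega(W_k)\le\omega(W_{k+1}^\varphi)$. In the same way $\omega(W_{k+1}^\varphi)\le\frac12\omega(W_{k+1})$, because $\varphi$ has ratio $1/2$. So $\omega(W)\le2^{-k}\omega(\Lambda)$ for all $k$, and $W$ has subexponential growth.

\smallskip\noindent\emph{Proof of (1) and (2).}
Given a $1$-Lipschitz map $W_{k+1}\to\ell^p$, apply it to every coordinate of $W_{k+1}^\varphi$. By Lemma~\ref{lem:qi} this yields
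\[\sigma_{W_{k+1}^\varphi}(t)\ge c\,\sigma_{W_{k+1}}(ct)\]
for $t\ge1/c$. The inequality also holds for smaller $t>0$, since its right-hand side is then at most $c$. Writing $\sigma_k=\sigma_{W_k}$, we get from~\eqref{eq:large}
\begin{equation}\label{eq:rec}
\sigma_k(t)\ge c\min\Big\{\theta(ct),\;\max\big\{L_k,\,L_k^{1-1/p}\sigma_{k+1}(ct/L_k)\big\}\Big\}.
\end{equation}
If $t\le L_{k+1}$, then $\sigma_{k+1}(ct/L_k)\ge c^2t/L_k$ by~\eqref{eq:small}. Moreover
\[\max\{L,tL^{-1/p}\}\ge L^{1/(p+1)}(tL^{-1/p})^{p/(p+1)}=t^{p/(p+1)}.\]
Thus $\sigma_k(t)\ge c\min\{\theta(ct),t^{p/(p+1)}\}$ for $t\le L_{k+1}$. Applying~\eqref{eq:rec} at the levels $k-1,\dots,1$, we find $A_k\ge1$, depending only on $\nu$ and $n_1,\dots,n_{k-1}$, with
\begin{equation}\label{eq:unrolled}
\sigma_W(t)\ge A_k^{-1}\min\{\theta(t/A_k),\,t^{p/(p+1)}\}\quad\text{for }0<t\le L_{k+1}.
\end{equation}

By Lemmas~\ref{lem:qi} and~\ref{lem:metric}(3), each $W_{j+1}$ imbeds quasi-isometrically in $W_j$, with constants depending only on $\nu$ and $n_j$. After enlarging $A_k$, we therefore have a map
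\begin{equation}\label{eq:iota}
\iota_k\colon W_k\to W,\qquad d(g,h)/A_k-A_k\le d(\iota_kg,\iota_kh)\le A_kd(g,h).
\end{equation}

Since $A_k$ does not depend on $n_k,n_{k+1},\dots$, we can choose the $n_k$ inductively so that
\[A_k\le n_k\quad\text{and}\quad C_2A_k\le\chi(L_k),\]
where $C_2\ge6$ is at least the constant of Lemma~\ref{lem:metric}(3). For $n_k<n\le n_{k+1}$, that lemma and~\eqref{eq:iota} give (1). For $L_k\le t\le L_{k+1}$, inequality~\eqref{eq:unrolled} gives (2).

\smallskip\noindent\emph{Proof of (3).}
We use metric cotype, as Brieussel and Zheng do for dihedral lamps in~\cite{BZ}. By Mendel and Naor~\cite[Theorem~4.1]{MN}, for $p\ge2$ there is $C_p\ge1$ with the following property. If $m\ge C_pL^{1/p}$ is a multiple of $4$, then every map $\Xi\colon(\Z/m)^L\to\ell^p$ satisfies
\[\sum_{j=1}^L\mathbb E\,\big\|\Xi(x+\tfrac m2e_j)-\Xi(x)\big\|^p\le(C_pm)^p\;\mathbb E\,\|\Xi(x+\varepsilon)-\Xi(x)\|^p,\]
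where $x\in(\Z/m)^L$ and $\varepsilon\in\{-1,0,1\}^L$ are uniform and independent. Take $L=L_k$ and the least such $m$.

The infinite group $H=W_{k+1}^\varphi$ contains a geodesic of length $m/4$. Running around the boundary of the square on this geodesic defines a map $\Z/m\to H^2$. For the maximum metric, this map is $1$-Lipschitz and sends antipodal points to points at distance $m/4$. With Lemma~\ref{lem:metric}(3) and~\eqref{eq:iota}, we obtain a map $(\Z/m)^L\to H^{2L}\to W_k\to W$. The images of $x$ and $x+\varepsilon$ are at distance at most $C_2A_kL$, and those of $x$ and $x+\frac m2e_j$ are at distance at least
\[r_k=L(m/4-5)/A_k-A_k.\]
So every $1$-Lipschitz map $\Phi\colon W\to\ell^p$ satisfies $\rho_\Phi(r_k)\le C_pmL^{-1/p}\cdot C_2A_kL$. As $A_k\le\log_2L_k$, we have $r_k=L_k^{1+1/p+o(1)}$ and $\rho_\Phi(r_k)\le L_k^{1+o(1)}$. This proves (3).

Finally, (3) and~\eqref{eq:tessera} show that the growth of $W$ is not polynomial.
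\end{proof}

\section{Imbeddings into metric spaces}\label{ss:metric}
Let $(G_i)$ be a test sequence of quotients of the perfect group $\Gamma=\langle S\rangle$. From now on $\nu=\max\{5,\#S+2\}$, and constants may depend on the test sequence.

\begin{lemma}\label{lem:test}
For every $D\ge1$ there are an index $i$ with $\delta_i\ge D$, a finite lamp group $H$ of diameter at most $CD$, and a map $G_i\to H$ that sends points at distance $d$ to points at distance between $d/C-C$ and $Cd$.
\end{lemma}
\begin{proof}
In $E=\Gamma\wr\Sym(3)$, consider the involutions $(12)$, $(23)$ and $(12)^{(s,1,1)}$ for $s\in S$. The subgroup they generate contains all $(s^{-1},s,1)$ and $(s^{-1},1,s)$. Taking commutators and conjugates, we see that it contains $[\Gamma,\Gamma]\times1\times1$. Since $\Gamma$ is perfect, it equals $E$.

So Proposition~\ref{prop:full} provides a full recursion $\varphi$ from $F$ to $E$. The quotients $G_i\wr\Sym(3)$ of $E$ are admissible, because $\Gamma^3\le[E,E]$. Take the least $i$ with $\delta_i\ge D$, so that $\delta_i\le CD$, and put $H=(G_i\wr\Sym(3))^\varphi$. By Lemma~\ref{lem:qi}, $H$ is quasi-isometric to a fixed power of $G_i$, with constants independent of $i$.
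\end{proof}

A regular function $\rho$ is continuous on $(0,\infty)$ and satisfies $\rho(\lambda t)\le\lambda\rho(t)$ for $\lambda\ge1$. In the proofs of Theorems~\ref{thm:A} and~\ref{thm:C} we divide $\rho$ by a constant, if necessary, so that $\rho(1)\le1$; this only affects constants in the estimates. For $y\ge1$ put $\rho^*(y)=\max\{t:\rho(t)\le y\}$. Then
\[\rho(\rho^*(y))=y,\qquad\rho^*(y)\ge y,\qquad\rho^*(2y)\ge2\rho^*(y).\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $\psi(t)\le\log\log\rho_2(t)$ for large $t$. Choose an unbounded increasing $\chi\ge1$ with $\chi(2t)\le2\chi(t)$ for all $t$ and $\chi(t)^7\le\psi(t)$ for large $t$. Put
\[\chi_n=\chi(2^n),\qquad t_n=\rho^*(2^n\chi_n^2),\qquad d_n=2^{-n}\chi_n^2t_n\ge\chi_n^4.\]
Lemma~\ref{lem:test}, with $D=d_n$, gives groups $G_{i(n)}$ and lamp groups $H_n$ of diameter at most $D_n=Cd_n$. Let $W$ be the group given by Proposition~\ref{prop:W}. It has intermediate growth and satisfies~(3).

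Let $\mathcal X$ be obstructed by $(G_i)$, and let $\Phi\colon W\to\mathcal X$ be Lipschitz. For large $n$, the composite $G_{i(n)}\to H_n\to W$ is $C2^n\chi_n$-Lipschitz. It sends points at distance at least $\delta_{i(n)}/C_{\mathcal X}$ to points at distance at least
\[2^n\Big(\frac{d_n}{CC_{\mathcal X}\chi_n}-C-\chi_n\Big)\ge\frac{2^nd_n}{\chi_n^2}=t_n.\]
Definition~\ref{def:test} now gives $\rho_\Phi(t_n)=O(2^n\chi_n)$. For $t_{n-1}\le t\le t_n$ we have $\rho_\Phi(t)\le\rho_\Phi(t_n)$, whereas $\rho(t)\ge2^{n-1}\chi_{n-1}^2\ge2^n\chi_n^2/8$. This proves (1).

For (2), we estimate $\theta$. Since $t_{n+1}\ge2t_n$, we have $T(2^{n-1})\le C\chi_n^2t_n$, and so $\rho(T(2^{n-1}))\le C2^n\chi_n^4$. Given a large $s$, let $n$ be least with $T(2^{n-1})>s$. Then $2^{n-2}\le\theta(s)\le s$, so $\chi_n\le4\chi(s)$ and
\[\rho(s)\le C2^n\chi_n^4\le C'\theta(s)\chi(s)^4.\]
Taking $s=t/\chi(t)$ gives $\theta(t/\chi(t))\ge c\rho(t)/\chi(t)^5$. By Proposition~\ref{prop:W}(2), for large $t$,
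\[\sigma_{W,p}(t)\ge c\rho_p(t)/\chi(t)^6\ge\rho_p(t)/\psi(t).\]

It remains to combine the scales, which we do as in~\cite{T}. For large $j$ choose $s_j$ with $\rho_p(s_j)=2^j$; then $\psi(s_j)\le\log j$. Choose a $1$-Lipschitz map $\Phi_j\colon W\to\ell^p$ with $\Phi_j(1)=0$ and $\rho_{\Phi_j}(s_j)\ge2^{j-1}/\log j$. Let $\Phi$ be the $\ell^p$-sum of the maps $j^{-1/p-\epsilon/2}\Phi_j$ and the map $g\mapsto\mathbf 1_{\{g\}}$. It is injective and Lipschitz, and for $s_j\le t\le s_{j+1}$
\[\rho_\Phi(t)\ge\frac{\rho_p(t)}{4j^{1/p+\epsilon/2}\log j}.\]
Rescaled to be $1$-Lipschitz, it has distortion better than $\rho_p/(\log\rho_p)^{1/p+\epsilon}$.
\end{proof}

\begin{remark}\label{rem:hyp}
Theorem~\ref{thm:A} fails if one assumes only that $(G_i)$ does not imbed coarsely in $\mathcal X$. Consider all finitely generated groups $G$ with a $1$-Lipschitz map $\Phi_G\colon G\to\ell^2$ such that $\Phi_G(1)=0$ and $\rho_{\Phi_G}(t)\ge c_Gt^{1/3}$ for $t\ge1$, with $c_G>0$. Multiply the metric of $G$ by $\lambda_G=c_G^{-3/2}$, and let $\mathcal X$ be the wedge of these spaces at their identity elements.

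The maps $\lambda_G\Phi_G$, placed in orthogonal subspaces, form a $1$-Lipschitz map from $\mathcal X$ to a Hilbert space with distortion at least $(t/2)^{1/3}$. So no expander sequence imbeds coarsely in $\mathcal X$. However, a group satisfying Theorem~\ref{thm:A}(2) for $\rho(t)=\sqrt t$ is one of the groups $G$. It has a bi-Lipschitz imbedding in $\mathcal X$, contrary to~(1).
\end{remark}

\section{Bounding the growth}\label{ss:growth}
We now attach the lamp groups directly to the levels of the Grigorchuk action, following~\cite{Z}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $K\ge1$ be a constant, to be fixed below. Put $t_n=\rho^*(2^nK)$ and $d_n=2^{-n}Kt_n\ge K^2$, and let $G_{i(n)}$ and $H_n$ be given by Lemma~\ref{lem:test} with $D=d_n$. Let $W$ be the image of $M$ in $\prod_{n\ge1}H_n\wr\Sym(X_n)$ under the recursions $\varphi_n$ of~\S\ref{ss:wreath}.

The tree automorphism $g_n$ sends $y_n$ to $x_n$, so it fixes $1^{n-1}$ and moves $1^n$. It follows that $y_mg_n\ne x_m$ for all $m\ne n$. Hence the image of $[u,v^{g_n}]$ in $W$ is $[u,v]$ placed at $x_n$ in the $n$th factor, and is trivial in the other factors. By Lemma~\ref{lem:comm}, placing $\bar h$ at $x_n$ defines a $C2^n$-Lipschitz map $H_n\to W$. The points $x_n$ and $y_n$ are at distance $2^n-1$ in the Schreier graph. So the argument of Lemma~\ref{lem:metric}(1) shows that this map sends points at distance $d$ to points at distance at least $2^{n-1}(d-5)$.

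The composite $G_{i(n)}\to W$ is thus $C2^n$-Lipschitz, with $C$ independent of $K$. If $K$ is large enough, it sends points at distance at least $\delta_{i(n)}/C_{\mathcal X}$ to points at distance at least $2^nd_n/K=t_n$. We also take $K>2CC_{\mathcal X}$. Then every $1$-Lipschitz map $\Phi\colon W\to\mathcal X$ satisfies, for $t_{n-1}\le t\le t_n$,
\[\rho_\Phi(t)\le\rho_\Phi(t_n)\le CC_{\mathcal X}2^n<2^{n-1}K=\rho(t_{n-1})\le\rho(t).\]

Now fix $K$ and let constants depend on it. Let $m\ge1$, and consider $w\in M$ of length at most $R$. The image of $w$ in $W$ is determined by its coordinates in the first $m$ factors together with $\tau^m(w)$.

Since $\log\#H_n\le Cd_n$ and $t_{n+1}\ge2t_n$, the coordinates in the first $m$ factors take at most $\prod_{n\le m}(\#H_n)^{2^n}\le e^{Ct_m}$ values. The element $\tau^m(w)$ consists of one of the $2^{2^m-1}$ automorphisms of the binary tree of depth $m$, and of $2^m$ elements of $M$. By Lemma~\ref{lem:contract}, the latter have total length at most $C(\eta^mR+2^m)$. As $2^m\le t_m$, we obtain
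\[\log v_W(R)\le C(t_m+\eta^mR).\]

Given a large $t$, choose $m$ with $t_m\le t<t_{m+1}$. Then $\eta^m=2^{-\kappa m}\le C\rho(t)^{-\kappa}$, so $\log v_W(R)=O(t)$ whenever $R=O(t\rho(t)^\kappa)$. In particular, $W$ has subexponential growth. Its growth is not polynomial, because $W$ maps onto the first Grigorchuk group.
\end{proof}

\section{Superexpanders}\label{ss:super}
A Banach space is \emph{B-convex} if it does not contain the spaces $\ell^1_n$ uniformly; all uniformly convex spaces are B-convex. Let $\Gamma=\mathbf{SL}_3(\mathbb F_2[x])$ and $G_i=\mathbf{SL}_3(\mathbb F_2[x]/(x^i))$. We use the following theorem of Lafforgue, in the form recalled in~\cite[\S8]{BE}.

\begin{proposition}[{\cite[Proposition~5.2]{L1}, \cite[Corollaire~0.5]{L2}}]\label{prop:laff}
For every B-convex Banach space $\mathcal X$ there is $C$ such that, for all $i$, every $1$-Lipschitz map $\Phi\colon G_i\to\mathcal X$ satisfies $\mathbb E\|\Phi-\mathbb E\Phi\|^2\le C$.
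\end{proposition}

\begin{lemma}\label{lem:laff}
The sequence $(G_i)$ is a test sequence, and it obstructs every B-convex Banach space.
\end{lemma}
\begin{proof}
The group $\Gamma$ is generated by the elementary matrices with off-diagonal entry $1$ or $x$. Each of them is a commutator, so $\Gamma$ is perfect. By property (T) the $G_i$ are expanders, so $\delta_i\asymp\log\#G_i\asymp i$.

Let $\Phi\colon G_i\to\mathcal X$ be $\lambda$-Lipschitz. By Proposition~\ref{prop:laff}, the set $A$ on which $\|\Phi-\mathbb E\Phi\|\le2\sqrt C\lambda$ contains more than half of $G_i$. Hence $A^{-1}A=G_i$, and $A$ contains two points at distance $\delta_i$. So $\rho_\Phi(\delta_i)\le4\sqrt C\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Apply Theorem~\ref{thm:A} to this test sequence, with $\rho(t)=t^\beta$ if $\beta>0$ and $\rho(t)=\log(1+t)$ if $\beta=0$. Parts (1) and (3) give the upper bounds on the exponents, and part (2) gives the lower bounds. For the supremum over uniformly convex spaces, let $p\to\infty$.
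\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Lemma~\ref{lem:laff}, Theorem~\ref{thm:C} applies to $\mathcal X$. For (1), take $\rho(t)=t^\beta$ with $\beta=(1-\alpha)/(\kappa\alpha)\le1$, so that $t\rho(t)^\kappa=t^{1/\alpha}$.

For (2), put
\[h(s)=\log(e+s)\sup_{1\le R\le s^2}\max\Big\{1,\frac R{\Omega(R)}\Big\},\qquad\rho(t)=\sup_{s\ge1}h(s)^{1/\kappa}\min\Big\{1,\frac ts\Big\}.\]
The function $h$ is increasing and unbounded, and $h(s)=s^{o(1)}$. So $\rho$ is regular, $\rho(t)=t^{o(1)}$, and $\rho(t)^\kappa\ge h(t)$ for $t\ge1$. The group $W$ of Theorem~\ref{thm:C} therefore has $\alpha_{\mathcal X}(W)=0$. Every large $R$ can be written as $t\rho(t)^\kappa$ with $R\le t^2$, and then
\[\Omega(R)\ge R\log(e+t)/h(t)\ge t\log(e+t)\ge\log v_W(R).\qedhere\]
\end{proof}

\end{document}
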